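\documentclass[reqno,12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}

\setlist[enumerate,1]{label=\textup{(\arabic*)},leftmargin=0.9cm}

\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\val}{\mathsf{v}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}

\title[Full boundedness and the second layer condition]{Full boundedness and the second layer condition are not left--right symmetric}
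\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A Noetherian ring is right fully bounded if, in each of its prime factor rings, every essential right ideal contains a nonzero ideal.
  Jategaonkar's right second layer condition is a weaker property, on which localization theory rests.
  For hereditary Noetherian prime rings, each property implies its left-handed version.
  We show that both implications fail for left and right Noetherian rings in general.
  Over every field, we construct a Noetherian domain that is right fully bounded but not left bounded, and a Noetherian domain that satisfies the right strong second layer condition but not the left second layer condition.
  Both domains have global dimension two, which is the least possible value.
  Our approach is to prescribe the modules $R/aR$ and $R/Ra$ over a ring of triangular matrices, and then to transfer them to a domain by means of a free skew field.
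\end{abstract}

\maketitle

\section{Introduction}

In a commutative domain $R$, the module $R/aR$ is annihilated by $a$.
In a noncommutative Noetherian domain, it may be faithful even though $a \ne 0$.
Boundedness rules this out: a prime ring is \emph{right bounded} if every essential right ideal contains a nonzero ideal, and a ring is \emph{right fully bounded} if all its prime factor rings are right bounded.

Fully bounded Noetherian rings retain much of the commutative theory.
For a Noetherian ring, right full boundedness is equivalent to the bijectivity of Gabriel's correspondence between indecomposable injective right modules and prime ideals \cite{Kra72}, and to Gabriel's condition (H) \cite{Cau76}.
Jategaonkar developed the module theory of rings that are fully bounded on both sides in \cite{Jat74}.
He later isolated the weaker \emph{second layer condition}, which restricts the essential extensions of unfaithful modules, and made it the basis of localization theory \cite{Jat86}.
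We refer to \cite{CH80,MR01,GW04} for accounts of these developments.

Both properties have a right-handed and a left-handed version, and many theorems assume the two versions together.
This leads to two old questions about a ring that is Noetherian on both sides.
If it is right fully bounded, is it left fully bounded?
If it satisfies the right second layer condition, does it satisfy the left one?
They belong to the classical symmetry problems for Noetherian rings (see \cite{CH80,Jat86} and the appendix of \cite{GW04} for this circle of problems), and to our knowledge neither has been answered.

The answers are positive for PI rings, which have all of these properties, and for hereditary Noetherian prime (HNP) rings, by work of Eisenbud and Robson and of Lenagan \cite{ER70,Len73}.
Braun and Warfield showed that localizability of a prime ideal is also symmetric in Noetherian prime PI rings \cite{BW88}.
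The usual sources of asymmetry are triangular matrix rings and other nilpotent extensions; a recent instance is Shaul's counterexample to Gorenstein symmetry \cite{Sha26}.
By themselves, such extensions cannot answer the two questions, because both properties depend only on the prime factor rings.

In this paper we answer both questions in the negative, with domains that are algebras over an arbitrary field.
Theorem~\ref{t-bounded} gives a Noetherian domain that is right fully bounded but not left bounded.
Theorem~\ref{t-layer} gives a Noetherian domain that satisfies the right strong second layer condition but not the left second layer condition.
The latter domain has a single nonzero prime ideal, which is right localizable but not left localizable.

A related point of view appears in Smertnig's work on factorizations in HNP rings \cite{Sme19}; see also \cite{Sme26,Vit26}.
There, an element $a$ is studied through the module $R/aR$.
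Factorizations of $a$ become chains of submodules, the composition factors occur in whole \emph{towers}, and this allows questions about $R$ to be transferred to a simpler object.
For an HNP ring, our two properties are two of the hypotheses of that paper: boundedness, and triviality of all faithful towers.
As in that paper, we work with the modules $R/aR$.
We first choose uniserial modules that resemble towers, and we choose them differently on the two sides.
They are easily realized over a ring $\Omega$ of triangular matrices.
We then find a domain $R \subset \Omega$ over which the same modules occur as $R/aR$ and $R/Ra$, with unchanged submodule lattices.

The domain is obtained by intersecting $\Omega$ with a suitably placed copy of a free skew field, or of a skew Laurent ring over one.
This step is modeled on commutative constructions of Noetherian domains with non-reduced completions, due to Ferrand and Raynaud, Lech, and Goodearl and Lenagan \cite{FR70,Lec86,GL89}.
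A free skew field helps because its generators can be lifted arbitrarily modulo a nil ideal.
Localizations of free algebras were used to build asymmetric domains by Cohn and Schofield \cite{CS85}, and HNP rings with unusual systems of towers were constructed by Stafford and Warfield \cite{SW85}.

In Section~\ref{s-background} we recall the definitions and the facts about free skew fields that we need.
Section~\ref{s-transfer} establishes the transfer from $\Omega$ to $R$.
The two counterexamples are constructed in Sections~\ref{s-bounded} and~\ref{s-layer}, which are independent of each other.
Finally, in Section~\ref{s-hnp}, we compare them with HNP rings and conclude that their global dimension cannot be lowered.

\emph{Throughout the paper, $k$ is an arbitrary field, rings and homomorphisms are unital and defined over $k$, and Noetherian means left and right Noetherian.
We fix an infinite cardinal $\kappa \ge \lvert k\rvert$.}

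\section{Background and Notation}
\label{s-background}

We write $\bN$ for the positive integers and $R^\times$ for the unit group of a ring $R$.
The symbol $\subset$ allows equality.
Modules are right modules unless we say otherwise.
In a Noetherian domain, every nonzero one-sided ideal is essential.
Such a domain $R$ is therefore right bounded if and only if $R/aR$ is unfaithful for all $a \ne 0$.

For a module $M$ of finite length, $(M)$ denotes the formal sum of its composition factors.
An \emph{atom} of a domain is a nonzero non-unit that is not a product of two non-units.
As in \cite{Sme19}, a domain $R$ is \emph{similarity factorial} if every nonzero non-unit is a product $u_1\cdots u_l$ of atoms, and the modules $R/u_iR$ are determined by the product up to order and isomorphism.

We use the following form of the second layer conditions; see \cite[Chapter~12]{GW04}.

\begin{defi} \label{d-layer}
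  Let $R$ be Noetherian.
  A \emph{forbidden extension} consists of prime ideals $P \subsetneq Q$ and an exact sequence $0 \to U \to M \to V \to 0$ of finitely generated uniform modules such that $MP=0$, $U=\ann_M(Q)$, every nonzero submodule of $U$ has annihilator $Q$, and every nonzero submodule of $V$ has annihilator $P$.

  The ring $R$ satisfies the \emph{right strong second layer condition} if it has no forbidden extension.
  It satisfies the \emph{right second layer condition} if it has none in which $U$ is torsionfree over $R/Q$.
\end{defi}

\subsection{Free skew fields}

Let $Y$ be a set.
An $n \times n$ matrix over the free algebra $k\langle Y\rangle$ is \emph{full} if it is not the product of an $n \times (n-1)$ and an $(n-1) \times n$ matrix.
The following theorem is due to Amitsur and Cohn.

\begin{thm}[{\cite{Ami66}, \cite[\S\S7.2 and 7.5]{Coh06}}] \label{t-free}
  There is a division algebra $F \supset k\langle Y\rangle$, generated by $Y$ as a division algebra, with the following properties.
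  \begin{enumerate}
    \item A homomorphism from $k\langle Y\rangle$ to an algebra extends to $F$ if and only if it maps every full matrix to an invertible matrix.
      The extension is unique.
    \item Every map from $Y$ to a division algebra $D$ extends to a homomorphism $\psi\colon L \to D$, where $L \supset k\langle Y\rangle$ is a local subalgebra of $F$ with maximal ideal $\ker\psi$.
  \end{enumerate}
\end{thm}

The division algebra $F$ is the \emph{free skew field} on $Y$, and $\psi$ is a \emph{specialization}.
By (1), every permutation of $Y$ extends to an automorphism of $F$.
Every element of $F$ lies in the division subalgebra generated by some finite subset of $Y$.
If $\lvert Y\rvert=\kappa$, then $\lvert F\rvert=\kappa$.

We call a family $(b_i)_{i \in I}$ in an algebra $B$ \emph{generic} if the map $i \mapsto b_i$ extends to a homomorphism from the free skew field on $I$ to $B$.
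A matrix involving only the letters of $I' \subset I$ is full over $k\langle I'\rangle$ if and only if it is full over $k\langle I\rangle$, as one sees by setting the other letters equal to zero.
Hence a family is generic if and only if all its finite subfamilies are.
Genericity in a division algebra is unaffected by passing to a division subalgebra that contains the family.

\begin{lemma} \label{l-generic}
  \begin{enumerate}
    \item A family in an algebra $B$ is generic if it is generic modulo an ideal contained in the Jacobson radical of $B$.
    \item Let $(b_i)_{i \in I}$ be generic in a division algebra, let $j \in I$, and let $\alpha$ lie in the division subalgebra $E$ generated by the $b_i$ with $i \ne j$.
      Then the family remains generic when $b_j$ is replaced by $b_j+\alpha$.
    \item If $p$ and the $b_i$, for $i \in I$, together form a generic family in a division algebra, then $(p^n b_i p^{-n})_{(i,n) \in I \times \bZ}$ is generic.
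  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) A square matrix that is invertible modulo the Jacobson radical is invertible.

  For the other claims, we may assume that the division algebra is the free skew field on the given family.
  By (1), it suffices to find a specialization $\psi\colon L \to D$ that is defined on the new family and maps it to a generic one.

  (2) Specialize $b_j$ to $b_j-\alpha$ and fix the other $b_i$.
  The elements $e \in E \cap L$ with $\psi(e)=e$ form a division subalgebra, because the nonzero ones are units of $L$.
  This subalgebra contains the generators of $E$.
  Thus $\psi(\alpha)=\alpha$ and $\psi(b_j+\alpha)=b_j$.

  (3) Let $F'$ be the free skew field on letters $c_{i,n}$, with $(i,n) \in I \times \bZ$, and let $\tau$ be its automorphism $c_{i,n} \mapsto c_{i,n+1}$.
  Let $D$ be the division ring of fractions of $F'[t^{\pm1};\tau]$, where $tc=\tau(c)t$.
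  Specialize $p$ to $t$ and $b_i$ to $c_{i,0}$.
  Then $p \in L^\times$ and $\psi(p^nb_ip^{-n})=c_{i,n}$.
\end{proof}

\subsection{Valuations}

Let $F$ be the free skew field on $Y$.

\begin{lemma} \label{l-val}
  There are discrete valuations $\val_y\colon F^\times \to \bZ$, for $y \in Y$, with the following properties.
  \begin{enumerate}
    \item $\val_y(y)=1$, and $\val_y$ is trivial on the division subalgebra generated by $Y \setminus \{y\}$.
      In particular, each $c \in F^\times$ has $\val_y(c)=0$ for all but finitely many $y$.
    \item $\val_{\sigma(y)} \circ \sigma = \val_y$ for every permutation $\sigma$ of $Y$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $F(s)$ be the division ring of fractions of $F[s]$, with $s$ a central indeterminate.
  In the family $Y$, replace $y$ by $ys$.
  The new family lies in $F[[s-1]]$ and reduces to $Y$ modulo $s-1$.
  By Lemma~\ref{l-generic}(1) it is generic in $F((s-1))$, and hence in $F(s)$.
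  Let $\phi_y\colon F \to F(s)$ be the corresponding homomorphism, and let $\val_y(c)$ be the order of $\phi_y(c)$ at $s=0$.
  Then (1) is clear.
  For (2), let $\sigma$ act on $F(s)$ by fixing $s$.
  The homomorphisms $\phi_{\sigma(y)}\circ\sigma$ and $\sigma\circ\phi_y$ agree on $Y$, so they are equal.
\end{proof}

Let $\cO_y$ be the valuation ring of $\val_y$.
Its nonzero one-sided ideals are the ideals $y^j\cO_y=\cO_yy^j$ with $j \ge 0$, and $\cO_y/y\cO_y$ is a division ring.

\begin{lemma} \label{l-approx}
  Let $\emptyset \ne X \subset Y$ and $A=\bigcap_{x \in X}\cO_x$.
  Then $A$ is Noetherian, $Y \setminus X \subset A^\times$, and for all $x \in X$,
  \[
  A \cap x\cO_x = xA = Ax \qquad\text{and}\qquad A + x\cO_x=\cO_x .
  \]
\end{lemma}

\begin{proof}
  The statement about units and the first formula follow from Lemma~\ref{l-val}(1).
  Let $c \in \cO_x$, and choose a monomial $m$ in the letters of $X \setminus \{x\}$ with $mc \in A$.
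  If a letter occurs in $m+x$, then the corresponding valuation is positive on one summand and zero on the other.
  Hence all valuations vanish on $m+x$, and $m+x \in A^\times$.
  The element $(m+x)^{-1}mc$ of $A$ differs from $c$ by $(m+x)^{-1}xc \in x\cO_x$.
  This proves the second formula.

  It follows that each $A/xA$ is a division ring.
  If $0 \ne a \in A$, then $aA=mA$ and $Aa=Am$ for a monomial $m$ in the letters of $X$.
  Thus $A/aA$ and $A/Aa$ have finite length, and $A$ is Noetherian.
\end{proof}

\section{Transfer of torsion modules}
\label{s-transfer}

In this section we compare the modules over a ring $\Omega$ with those over a subring $R$ that is a domain.
Let $\Lambda$ be a ring with subrings $C$ and $\Omega$.
Assume that $C$ is a principal left and right ideal domain, possibly a division ring, and put
\[
R = C \cap \Omega .
\]
Let $\cS$ be a multiplicative submonoid of $R \cap C^\times$.
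We assume the following two properties.
\begin{enumerate}[label=\textbf{(D\arabic*)},leftmargin=*]
  \item $\Lambda = C+\Omega$.
  \item For every $\xi \in \Lambda$ there exists $s \in \cS$ with $\xi s \in \Omega$ and $s\xi \in \Omega$.
\end{enumerate}
These assumptions are symmetric, so each result of this section also holds for left modules.

Applying (D2) to elements of $C$ shows that $C$ is the left and right ring of fractions of $R$ with respect to $\cS$.
In particular, $C$ is flat over $R$ on both sides.
An $R$-module is \emph{$\cS$-torsion} if each of its elements is annihilated by an element of $\cS$.
By (D2), the module $\Lambda/\Omega$ is $\cS$-torsion.

\begin{prop} \label{p-transfer}
  \begin{enumerate}
    \item If $a \in R \cap C^\times$, then $\Omega=R+a\Omega$ and $R \cap a\Omega=aR$.
    \item Let $U$ be an $\cS$-torsion $R$-submodule of an $\Omega$-module.
      Then $U$ is an $\Omega$-submodule, and every $R$-linear map from $U$ to an $\Omega$-module is $\Omega$-linear.
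    \item If $a \in R \cap C^\times$, then $R/aR \cong \Omega/a\Omega$ as $R$-modules, and every $R$-submodule of $\Omega/a\Omega$ is an $\Omega$-submodule.
  \end{enumerate}
\end{prop}

\begin{proof}
  (1) Multiplying (D1) by $a$ on the left gives $\Lambda=C+a\Omega$.
  Intersecting with $\Omega$ gives $\Omega=R+a\Omega$.
  Moreover, $C \cap a\Omega=a(C \cap \Omega)=aR$.

  (2) Let $u \in U$ and $\omega \in \Omega$.
  Choose $s \in \cS$ with $us=0$ and, by (1), choose $r \in R$ with $\omega-r \in s\Omega$.
  Then $u\omega=ur \in U$.
  If $f$ is $R$-linear, then $f(u)s=0$, and hence $f(u)\omega=f(u)r=f(u\omega)$.

  (3) The isomorphism follows from (1).
  The module $\Omega/a\Omega \cong a^{-1}\Omega/\Omega$ is $\cS$-torsion, so (2) applies.
\end{proof}

If $C$ is a division ring, this describes $R/aR$ for every $a \ne 0$.
In general we also need the next lemma.

\begin{lemma} \label{l-ideal}
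  Every nonzero right ideal $I$ of $R$ contains an element $a \ne 0$ with $IC=aC$.
  For such an element, $I/aR$ is isomorphic to an $R$-submodule of
  \[
  K(a)=\{\, e \in \Lambda/\Omega \mid ae=0 \,\}.
  \]
  If $K(a)$ is a Noetherian right $\Omega$-module for all $0 \ne a \in R$, then $R$ is right Noetherian.
\end{lemma}

\begin{proof}
  A generator of $IC$ has the form $as^{-1}$ with $a \in I$ and $s \in \cS$.
  Thus $IC=aC$.
  Each $r \in I$ can be written uniquely as $r=ac$ with $c \in C$.
  The map $r \mapsto c+\Omega$ is $R$-linear, takes values in $K(a)$, and has kernel $aR$.
  By Proposition~\ref{p-transfer}(2), the module $K(a)$ has the same submodules over $R$ as over $\Omega$.
  If it is Noetherian, then $I/aR$ is finitely generated, and so is $I$.
\end{proof}

\begin{prop} \label{p-injective}
  Suppose that $a\xi \ne 0$ whenever $0 \ne a \in R$ and $0 \ne \xi \in \Lambda$.
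  Then every injective $\Omega$-module is injective as an $R$-module.
\end{prop}

\begin{proof}
  Let $D$ be an injective $\Omega$-module, let $I$ be a nonzero right ideal of $R$, and let $f\colon I \to D$ be $R$-linear.
  We have to extend $f$ to $R$.
  Choose $a \in I$ as in Lemma~\ref{l-ideal}.
  Since $a\Omega$ is free with basis $a$, there exists $d \in D$ with $da=f(a)$.
  After subtracting the map $r \mapsto dr$, we may assume $f(a)=0$.

  The natural map $I/aR \to \Omega/a\Omega$ is injective.
  Indeed, if $ac=a\omega$ with $c \in C$ and $\omega \in \Omega$, then $c=\omega \in R$.
  Moreover, $I/aR$ is $\cS$-torsion by Lemma~\ref{l-ideal}.
  By Proposition~\ref{p-transfer}(2), its image is an $\Omega$-submodule on which $f$ induces an $\Omega$-linear map.
  Extend this map to $\Omega/a\Omega$.
  The composition $R \to \Omega/a\Omega \to D$ extends $f$.
\end{proof}

\begin{prop} \label{p-gldim}
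  Suppose that $R$ is Noetherian.
  Suppose also that, for all $s \in \cS$, the module $R/sR$ has finite length and its composition factors have projective dimension at most $2$.
  Then $R$ has global dimension at most $2$.
\end{prop}

\begin{proof}
  A finitely generated $\cS$-torsion module is a quotient of a finite direct sum of modules $R/sR$, and therefore has projective dimension at most $2$.
  Passing to directed unions, every $\cS$-torsion module has flat dimension at most $2$.
  Let $I$ be a nonzero right ideal of $R$.
  Then $IC \cong C$ is flat and $IC/I$ is $\cS$-torsion.
  Hence $I$ has flat dimension at most $1$.
  Since $R$ is Noetherian, $I$ has projective dimension at most $1$.
\end{proof}

\section{Full boundedness}
\label{s-bounded}

In this section we construct a Noetherian domain that is fully bounded on the right only.
The ring $\Omega$ will consist of infinite lower triangular matrices.
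Their rows give right modules of finite length, while their columns give faithful Noetherian left modules.

Let $Y=\{x_1,x_2,\ldots\} \sqcup Z$ with $\lvert Z\rvert=\kappa$, and let $F$ be the free skew field on $Y$.
Write $\val_n=\val_{x_n}$ and $A=\bigcap_{n \in \bN}\cO_{x_n}$.
Let $\cO=\cO_{x_1}$, let $\fp$ be its maximal ideal, and let $K=\cO/\fp$.
Let $\sigma_n$ be the automorphism of $F$ that interchanges $x_1$ and $x_n$ and fixes all other letters, with $\sigma_1$ the identity.
Then $\val_1\circ\sigma_n=\val_n$.

We work in the ring of lower triangular $\bN \times \bN$ matrices over $F$.
For $c \in F$, put
\[
\Delta(c)=\diag\big(\sigma_1(c),\sigma_2(c),\ldots\big).
\]
The $n$-th diagonal entry of $\Delta(c)$ thus has value $\val_n(c)$ under $\val_1$.
Let $\cN$ be the set of strictly lower triangular matrices with only finitely many nonzero entries, and set
\[
\Lambda=\Delta(F)\oplus\cN, \qquad
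\Omega=\{\, \xi \in \Lambda \mid \text{all entries of $\xi$ lie in $\cO$} \,\}.
\]
Then $\cN$ is a nil ideal of $\Lambda$ with $\Lambda/\cN \cong F$, and $\Omega=\Delta(A)\oplus(\cN\cap\Omega)$.

Since $\lvert\cN\rvert=\kappa$, we may list the letters of $Z$, without repetition, as $z_\nu$ and $z'_\nu$ with $\nu \in \cN$.
By Lemma~\ref{l-generic}(1), there is a homomorphism $\rho\colon F \to \Lambda$ with
\[
\rho(x_n)=\Delta(x_n),\qquad
\rho(z_\nu)=\Delta(z_\nu)+\nu,\qquad
\rho(z'_\nu)=(1+\nu)\Delta(z'_\nu).
\]
The uniqueness in Theorem~\ref{t-free}(1) gives $\rho(c)-\Delta(c) \in \cN$ for all $c \in F$.
We define
\[
R=\rho^{-1}(\Omega) \subset A,
\]
and let $\cS$ be the monoid generated by the $x_n$.
Modules over $\Omega$ are regarded as $R$-modules through $\rho$.

\begin{lemma} \label{l-b-axioms}
  The subrings $\rho(F)$ and $\Omega$ of $\Lambda$, together with $\rho(\cS)$, satisfy \textup{(D1)} and \textup{(D2)}.
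\end{lemma}

\begin{proof}
  We have $\Lambda=\rho(F)+\cN$, and $\nu=\rho(z_\nu)-\Delta(z_\nu) \in \rho(F)+\Omega$ for all $\nu \in \cN$.
  This gives (D1).
  A matrix in $\Lambda$ has only finitely many entries outside $\cO$.
  Hence (D2) holds with $\Delta\big((x_1\cdots x_n)^n\big)$ for sufficiently large $n$.
\end{proof}

For $n \ge 0$, let $T_n$ be the set of rows $(c_1,c_2,\ldots)$ over $K$ with $c_j=0$ for $j>n$.
For $n \ge 1$, let $L_n$ be the set of finitely supported columns over $K$ with $c_j=0$ for $j<n$.
Matrix multiplication modulo $\fp$ makes $T_n$ a right $\Omega$-module and $L_n$ a left $\Omega$-module.
Put $W_n=T_n/T_{n-1}$ and
\[
M_n=\{\, a \in R \mid \sigma_n(a) \in \fp \,\}.
\]

\begin{lemma} \label{l-towers}
  Let $n \in \bN$.
  \begin{enumerate}
    \item $\Omega/\Delta(x_n)\Omega \cong T_n$, and the $R$-submodules of $T_n$ are $T_0,\ldots,T_n$.
    \item $\Omega/\Omega\Delta(x_n) \cong L_n$, and the nonzero $R$-submodules of $L_n$ are the $L_j$ with $j \ge n$.
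    \item $\ann_R(W_n)=M_n \ne 0$ and $R/M_n \cong K$.
    \item $L_n$ is a faithful left $R$-module.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Let $c$ be a row whose last nonzero entry is $c_j$.
  Write $e_{ji}$ for the matrix units.
  Multiplying $c$ by the matrices $\gamma e_{ji}$, with $\gamma \in \cO$ and $i<j$, shows $T_{j-1} \subset c\Omega$.
  By Lemma~\ref{l-approx}, the ring $\sigma_j(A)$ maps onto $K$.
  Multiplying $c$ by $\Delta(A)$ therefore gives $c\Omega=T_j$.
  So the $\Omega$-submodules of $T_n$ are as stated.

  In particular, the map $\Omega \to T_n$ that takes the $n$-th row modulo $\fp$ is surjective.
  The $n$-th diagonal entry of $\Delta(x_n)$ generates $\fp$, and the other diagonal entries are units of $\cO$.
  Thus $\omega \in \Omega$ lies in the kernel if and only if $\Delta(x_n)^{-1}\omega \in \Omega$.
  This gives the isomorphism.
  By Proposition~\ref{p-transfer}(3), there are no further submodules over $R$.

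  (2) Let $c$ be a column whose first nonzero entry is $c_j$.
  Multiplying on the left by the matrices $\gamma e_{ij}$ with $i>j$, and by $\Delta(A)$, shows $\Omega c=L_j$.
  Now argue as in (1), using the $n$-th column.

  (3) The ring $R$ acts on $W_n=K$ through the homomorphism $a \mapsto \sigma_n(a)+\fp$.
  This homomorphism is surjective because $W_n$ is a simple $R$-module.
  Its kernel is $M_n$, which contains $x_n$.

  (4) If $0 \ne a \in R$, choose $j \ge n$ with $\val_j(a)=0$.
  Then $a$ acts bijectively on $L_j/L_{j+1}$.
\end{proof}

We now show that every $R/aR$ is built from the modules $T_n$, just as its composition factors are grouped into towers in the setting of \cite{Sme19}.
The proof starts with an elimination step for triangular matrices; compare \cite{BBG14}.
For $0 \ne a \in R$, put $\ell(a)=\sum_{n}\val_n(a)$.

\begin{prop} \label{p-factor}
  Let $0 \ne a \in R$.
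  If $\ell(a)=0$, then $a \in R^\times$.
  Otherwise, there exist $n \in \bN$ and $u \in R$ such that
  \[
  a \in uR, \qquad \ell(u)=\val_n(u)=1, \qquad R/uR \cong T_n, \qquad R/Ru \cong L_n .
  \]
\end{prop}

\begin{proof}
  If $\ell(a)=0$, then $a \in A^\times$.
  Thus $\rho(a)$ is invertible modulo the nil ideal $\cN\cap\Omega$ of $\Omega$.
  Hence $\rho(a) \in \Omega^\times$ and $a^{-1} \in R$.

  Otherwise, let $n$ be minimal with $\val_n(a)>0$.
  The upper left $(n-1)\times(n-1)$ block of $\rho(a)$ is invertible over $\cO$.
  Hence there exists $\nu \in \cN\cap\Omega$, supported in row $n$, such that row $n$ of $(1-\nu)\rho(a)$ vanishes off the diagonal.
  Its diagonal entry lies in $\fp$, so $(1-\nu)\rho(a) \in \Delta(x_n)\Omega$.
  As $\nu^2=0$, we obtain $\rho(a) \in (1+\nu)\Delta(x_n)\Omega$.

  Put $\mu=\Delta(x_n)^{-1}\nu\Delta(x_n) \in \cN$ and $u=x_nz'_\mu$.
  Then $\ell(u)=\val_n(u)=1$ and
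  \[
  \rho(u)=\Delta(x_n)(1+\mu)\Delta(z'_\mu)=(1+\nu)\,\Delta(x_n)\,\Delta(z'_\mu).
  \]
  The outer factors on the right are units of $\Omega$.
  Therefore $u \in R$ and $u^{-1}a \in R$.
  The isomorphisms follow from Proposition~\ref{p-transfer}(3) and Lemma~\ref{l-towers}.
\end{proof}

\begin{thm} \label{t-bounded}
  The $k$-algebra $R$ is a Noetherian domain of global dimension at most $2$ with the following properties.
  \begin{enumerate}
    \item $R$ is right fully bounded.
    \item $R$ is not left bounded: the left ideal $Rx_1$ contains no nonzero ideal.
    \item $R$ is similarity factorial, and $(R/aR)=\sum_n \val_n(a)\,(T_n)$ for all $0 \ne a \in R$.
  \end{enumerate}
\end{thm}

\begin{proof}
  The function $\ell$ is additive on products and vanishes precisely on units.
  By Proposition~\ref{p-factor}, the atoms are therefore the elements $u$ with $\ell(u)=1$.
  If $u$ is an atom and $\val_n(u)=1$, then $R/uR \cong T_n$ and $R/Ru \cong L_n$.
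  By induction on $\ell(a)$, every nonzero non-unit $a$ is a product of atoms.
  In each such product, exactly $\val_n(a)$ of the factors $u$ have $\val_n(u)=1$.
  A factorization $a=u_1\cdots u_l$ gives a filtration of $R/aR$ with factors $R/u_iR$, and one of $R/Ra$ with factors $R/Ru_i$.
  This proves (3).

  By Lemma~\ref{l-towers}, the modules $T_n$ and $L_n$ are Noetherian.
  So $R/aR$ and $R/Ra$ are Noetherian for all $a \ne 0$, and $R$ is a Noetherian ring.
  The exact sequences $0 \to T_{n-1} \to T_n \to W_n \to 0$, with $T_n \cong R/x_nR$, show that each $W_n$ has projective dimension at most $2$.
  Proposition~\ref{p-gldim} gives the bound on the global dimension.

  (1) Let $0 \ne a \in R$.
  The module $R/aR$ has finite length, with composition factors among the $W_n$.
  Hence $aR$ contains a finite product of ideals $M_n$, and this product is nonzero.
  Thus $R$ is right bounded.
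  It also follows that every nonzero prime ideal is one of the $M_n$.
  The remaining prime factor rings are therefore division rings.

  (2) The left module $R/Rx_1 \cong L_1$ is faithful.
\end{proof}

\begin{remark}
  \begin{enumerate}
    \item By the characterizations in \cite{Kra72,Cau76}, neither Gabriel's condition (H) nor the bijectivity of Gabriel's correspondence is left--right symmetric for Noetherian rings.
    \item The modules $L_n$ are faithful because they have infinitely many non-isomorphic simple subfactors.
      Their proper quotients have finite length.
      Accordingly, $R$ has Krull dimension $1$ on the right and $2$ on the left.
  \end{enumerate}
\end{remark}

\section{The second layer condition}
\label{s-layer}

In this section we construct a Noetherian domain that satisfies the second layer condition on the right only.
On the left it will have a uniserial module of length two with faithful top and unfaithful socle, like the module given by the faithful tower in \cite[Section~6]{Sme19}.
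On the right, triangularity will exclude such modules.
The notation of Section~\ref{s-bounded} is no longer in force.

Let $Y$ consist of distinct letters $x_n$, $y_n$, and $z_{i,n}$, where $n \in \bZ$ and $i$ runs through the ordinals less than $\kappa$.
Let $F$ be the free skew field on $Y$, and let $\tau$ be the automorphism that increases every index $n$ by $1$.
Write $\val_n=\val_{x_n}$, so that $\val_{n+1}\circ\tau=\val_n$.
Put $A=\bigcap_{n\in\bZ}\cO_{x_n}$ and $\cO=\cO_{x_0}$.
We write $\pi$ for $x_0$ when it serves as a uniformizer of $\cO$, and put $K=\cO/\pi\cO$.
With $tc=\tau(c)t$, define
\[
B=A[t^{\pm1};\tau] \quad\subset\quad N=\bigoplus_{n\in\bZ}\cO t^n \quad\subset\quad C=F[t^{\pm1};\tau].
\]
The ring $B$ is Noetherian and $C$ is a principal ideal domain \cite[Theorem~1.4.5]{MR01}.
Inner automorphisms of $F$ preserve $\val_0$, so no positive power of $\tau$ is inner.
Hence $C$ is simple \cite[Theorem~1.8.5]{MR01}.
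Since $N$ is an $(\cO,B)$-bimodule, we have rings
\[
\Omega=\begin{pmatrix}\cO & N\\ 0 & B\end{pmatrix}
\quad\subset\quad
\Lambda=\begin{pmatrix}F & C\\ 0 & C\end{pmatrix}.
\]

\begin{lemma} \label{l-simple}
  \begin{enumerate}
    \item The right $B$-module $V=B/x_0B$ and the left $B$-module $B/Bx_0$ are simple and faithful.
    \item $N/\pi N \cong V$ as right $B$-modules.
    \item $N/Nx_0 \cong K$ as left $\cO$-modules.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) We have $V=\bigoplus_n (A/x_0A)t^n$.
  By Lemma~\ref{l-approx}, the $n$-th summand is a simple $A$-module with annihilator $x_{-n}A$.
  The summands are thus pairwise non-isomorphic, and $t$ permutes them transitively.
  Hence $V$ is simple.
  Let $0 \ne b \in B$, and let $c$ be a nonzero coefficient of $b$.
  Choose $n$ with $\val_0(\tau^n(c))=0$.
  Then $t^nb \notin x_0B$, so $V$ is faithful.
  The proof for $B/Bx_0$ is symmetric.

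  (2) Applied to each coefficient, Lemma~\ref{l-approx} gives $B+\pi N=N$ and $B \cap \pi N=x_0B$.

  (3) We have $Nx_0=\bigoplus_n \cO x_nt^n$, and $x_n \in \cO^\times$ for $n \ne 0$.
\end{proof}

\subsection{The embedding}

We need a copy of $C$ in $\Lambda$ that satisfies (D1).
Enumerate $F \times C$ as $(\alpha_i,\nu_i)_{i<\kappa}$, and fix distinct letters $p$,~$q \in Y\setminus\{\pi\}$.

\begin{lemma} \label{l-dense}
  There are elements $\zeta_i \in \alpha_i+\cO$, for $i<\kappa$, such that $p$, $q$, $\pi$, and the $\zeta_i$ together form a generic family in $F$.
\end{lemma}

\begin{proof}
  Choose finite sets $Y_i \subset Y$ such that $\alpha_i$ lies in the division subalgebra generated by $Y_i$.
  Recursively choose letters
  \[
  w_i \in Y \setminus \Big( \{p,q,\pi\} \cup \{\, w_j \mid j<i \,\} \cup \bigcup_{j \le i} Y_j \Big).
  \]
  This is possible because fewer than $\kappa$ letters are excluded at each step.
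  Put $\zeta_i=w_i+\alpha_i$, and note that $w_i \in \cO$.

  Let $i_1<\cdots<i_m$.
  Starting from the generic family $Y$, replace $w_{i_r}$ by $\zeta_{i_r}$ for $r=m,m-1,\ldots,1$ in turn.
  The set $Y_{i_r}$ contains none of $w_{i_r},\ldots,w_{i_m}$, so Lemma~\ref{l-generic}(2) applies at each step.
  Thus every finite subfamily of the required family is generic.
\end{proof}

Consider the following elements of $\Lambda$:
\[
\hat t=\begin{pmatrix}p&0\\0&t\end{pmatrix},\quad
\hat x=\begin{pmatrix}q&0\\0&x_0\end{pmatrix},\quad
\hat y=\begin{pmatrix}\pi&0\\0&y_0\end{pmatrix},\quad
\hat z_i=\begin{pmatrix}\zeta_i&\nu_i\\0&z_{i,0}\end{pmatrix}.
\]
Conjugate $\hat x$, $\hat y$, and the $\hat z_i$ by all powers of $\hat t$.
The upper left entries of these conjugates form a generic family by Lemmas~\ref{l-dense} and~\ref{l-generic}(3).
The lower right entries form the family $Y$.
By Lemma~\ref{l-generic}(1), there is a homomorphism $\rho\colon F \to \Lambda$ with
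\[
\rho(x_n)=\hat t^{\,n}\hat x\hat t^{-n},\qquad
\rho(y_n)=\hat t^{\,n}\hat y\hat t^{-n},\qquad
\rho(z_{i,n})=\hat t^{\,n}\hat z_i\hat t^{-n}.
\]
The identity $\rho(\tau(c))=\hat t\rho(c)\hat t^{-1}$ holds on $Y$, and hence on $F$.
So $\rho$ extends to $C$, with $\rho(t)=\hat t$.
Again by uniqueness, the lower right entry of $\rho(c)$ is $c$.
Denote its upper left entry by $\lambda(c)$.
The homomorphism $\lambda\colon C \to F$ is injective because $C$ is simple.

We define
\[
R=\rho^{-1}(\Omega) \subset B,
\]
and let $\cS$ be the monoid generated by $y_0$ and the $x_n$.
Note that $\rho(y_0)=\diag(\pi,y_0)$ with $y_0 \in B^\times$, and that $\rho(x_n)=\diag(\lambda(x_n),x_n)$ with $\lambda(x_n) \in \cO^\times$.
In particular, $\cS \subset R \cap C^\times$.

\begin{lemma} \label{l-l-axioms}
  The subrings $\rho(C)$ and $\Omega$ of $\Lambda$, together with $\rho(\cS)$, satisfy \textup{(D1)}, \textup{(D2)}, and the hypothesis of Proposition~\textup{\ref{p-injective}}.
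\end{lemma}

\begin{proof}
  Modulo $\rho(C)$, every matrix in $\Lambda$ is congruent to one whose second row is zero.
  Its first row is then $(\alpha_i,\nu_i)$ for some $i$.
  Subtracting $\hat z_i=\rho(z_{i,0})$ leaves $\diag(\alpha_i-\zeta_i,-z_{i,0}) \in \Omega$.
  This proves (D1).

  Let $s=(y_0x_{-n}x_{-n+1}\cdots x_n)^n$.
  Then $\rho(s)=\diag(\lambda(s),s)$, with $\val_0(\lambda(s))=n$ and $\val_j(s)=n$ for $\lvert j\rvert \le n$.
  Given $c \in F$ and $m \in \bZ$, for all large $n$ we have $\lambda(s)c$,~$c\lambda(s) \in \cO$ and $sct^m$,~$ct^ms \in B$.
  This proves (D2).

  Finally, if $a \ne 0$, both diagonal entries of $\rho(a)$ are nonzero.
  As $C$ is a domain, left multiplication by $\rho(a)$ is injective on $\Lambda$.
\end{proof}

\begin{prop} \label{p-noetherian}
  The domain $R$ is Noetherian.
\end{prop}

\begin{proof}
  Let $0 \ne a \in R$ and $j=\val_0(\lambda(a))$.
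  By Lemma~\ref{l-ideal} and its left-handed version, it suffices to show that the kernels of left and of right multiplication by $\rho(a)$ on $\Lambda/\Omega$ are Noetherian $\Omega$-modules on the respective other side.
  The bimodule $\Lambda/\Omega$ has the sub-bimodule $C/N$ in its upper right corner, with quotient $F/\cO \oplus C/B$.
  So we may consider these three bimodules separately.
  The ring $\Omega$ acts on them through its surjections onto $\cO$ and $B$.

  On $F/\cO$, both kernels have length $j$.
  On $C/B$, they embed in $B/aB$ and in $B/Ba$, respectively.
  On $C/N$, the kernel of left multiplication by $\lambda(a)$ is $\pi^{-j}N/N$, which has length $j$ over $B$ by Lemma~\ref{l-simple}.

  It remains to consider the left $\cO$-module
  \[
  H=\{\, e \in C/N \mid ea=0 \,\} \subset \bigoplus_{n\in\bZ}(F/\cO)t^n .
  \]
  Let $ct^d$, with $0 \ne c \in A$, be the term of highest degree in $a$.
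  Let $H_n$ consist of the elements of $H$ of degree at most $n$.
  If $\gamma+\cO$ is the coefficient of $t^n$ in an element of $H_n$, then $\gamma\tau^n(c) \in \cO$.
  Thus $H_n/H_{n-1}$ embeds in $\cO\tau^n(c)^{-1}/\cO$, which has length $\val_{-n}(c)$.
  This length is zero for all but finitely many $n$.
  Since each nonzero element of $H$ has a degree, it follows that $H_n=0$ for $n \ll 0$ and $H_n=H$ for $n \gg 0$.
  Hence $H$ has finite length.
\end{proof}

\subsection{Essential extensions}

Put
\[
\fm=\{\, a \in R \mid \lambda(a) \in \pi\cO \,\}.
\]
Then $y_0 \in \fm$ and $x_0 \notin \fm$.
Since $\Omega=\rho(R)+\rho(y_0)\Omega$, the map $\lambda$ induces an isomorphism $R/\fm \cong K$.
Let $W$ be the simple right module $R/\fm$.

\begin{thm} \label{t-layer}
  The $k$-algebra $R$ is a Noetherian domain of global dimension at most $2$, and $\fm$ is its only nonzero prime ideal.
  Moreover, the following hold.
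  \begin{enumerate}
    \item $R$ satisfies the right strong second layer condition.
    \item $R$ does not satisfy the left second layer condition.
    \item $R\setminus\fm$ is a right Ore set but not a left Ore set.
  \end{enumerate}
\end{thm}

\begin{proof}
  The ring $R$ is Noetherian by Proposition~\ref{p-noetherian}.
  We compute the modules $R/sR$, for the generators $s$ of $\cS$, with Proposition~\ref{p-transfer}(3) and Lemma~\ref{l-simple}.
  First,
  \[
  R/x_nR \cong \Omega/\rho(x_n)\Omega \cong B/x_nB \cong V,
  \]
  because $x_n=t^nx_0t^{-n}$.
  Thus $V$ is a simple $R$-module of projective dimension at most $1$.
  It is faithful because $R$ acts through the inclusion $R \subset B$.
  Second, $\Omega/\rho(y_0)\Omega$ is the row $(K,\,N/\pi N)$.
  This gives an exact sequence
  \[
  0 \to V \to R/y_0R \to W \to 0,
  \]
  so $W$ has projective dimension at most $2$.
  Hence $R/sR$ has finite length for all $s \in \cS$, with composition factors among $V$ and $W$.
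  Proposition~\ref{p-gldim} gives the bound on the global dimension.

  Let $I$ be a nonzero ideal of $R$.
  As $R$ is Noetherian, $IC$ is an ideal of its localization $C$ \cite[Proposition~2.1.16]{MR01}.
  Thus $IC=C$, and $I$ contains an element of $\cS$.
  So $R/I$ has finite length.
  The faithful module $V$ is not among its composition factors, and therefore $I$ contains a power of $\fm$.
  Hence $\fm$ is the only nonzero prime ideal.

  (1) The right $\cO$-module $D=F/\cO$ is divisible, and hence injective.
  Regard it as an $\Omega$-module through the projection $\Omega \to \cO$.
  As a left $\Omega$-module, $\cO$ is isomorphic to the first column of $\Omega$, so it is projective.
  Thus $\Hom_\Omega(-,D) \cong \Hom_{\cO}(-\otimes_\Omega\cO,D)$ is exact.
  By Proposition~\ref{p-injective}, $D$ is an injective $R$-module.
  It contains $\pi^{-1}\cO/\cO \cong W$, and each of its elements is annihilated by a power of $\fm$.

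  Suppose that there is a forbidden extension of right modules, with notation as in Definition~\ref{d-layer}.
  Then $P=0$ and $Q=\fm$, and the uniform $R/\fm$-module $U$ is isomorphic to $W$.
  Since $U$ is essential in $M$, the module $M$ embeds in $D$.
  Being finitely generated, $M$ is annihilated by a power of $\fm$.
  This contradicts $\ann_R(M/U)=0$.

  (2) By the left-handed version of Proposition~\ref{p-transfer}(3),
  \[
  M=R/Rx_0 \cong \Omega/\Omega\rho(x_0) \cong \begin{pmatrix}N/Nx_0\\ B/Bx_0\end{pmatrix},
  \]
  and the $R$-submodules of this column are its $\Omega$-submodules.
  By Lemma~\ref{l-simple}, the upper entry is a simple submodule $U$, isomorphic to $R/\fm$, and $M/U \cong B/Bx_0$ is simple and faithful.

  Let $M'$ be a submodule that is not contained in $U$.
  Multiplying by the matrices $\diag(0,b)$, with $b \in B$, shows that $M'$ contains the column with entries $0$ and $1+Bx_0$.
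  This column generates $M$, so $M'=M$.
  Hence $M$ is uniserial of length two, and $U=\ann_M(\fm)$.
  Thus $0 \to U \to M \to M/U \to 0$ is a forbidden extension of left modules for the prime ideals $0 \subsetneq \fm$.
  The module $U$ is torsionfree over the division ring $R/\fm$.

  (3) Let $c \in R\setminus\fm$ and $r \in R$.
  Suppose that $\{\, b \in R \mid rb \in cR \,\} \subset \fm$.
  Then $(rR+cR)/cR$ maps onto $W$, and injectivity gives a nonzero map $R/cR \to D$.
  This is impossible, since $\lambda(c) \in \cO^\times$ acts bijectively on $D$.
  So $R\setminus\fm$ is a right Ore set.

  For the other side, choose $r \in R$ such that $r+Rx_0$ is a nonzero element of the module $U$ in (2).
  Then $cr \in Rx_0$ implies $c \in \fm$.
  As $x_0 \notin \fm$, the left Ore condition fails.
\end{proof}

\section{Hereditary Noetherian prime rings}
\label{s-hnp}

In this final section we recall why the two examples cannot be hereditary.
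Let $R$ be a non-Artinian HNP ring.
We use the following facts from \cite{ER70,LR11}.

If $a$ is a non-zero-divisor, then $R/aR$ has finite length.
Every nonzero prime ideal is the annihilator of a simple module and is maximal.
The isomorphism classes of simple modules are partitioned into finite towers $W_1,\ldots,W_n$, with $\Ext^1_R(W_i,W_{i+1}) \ne 0$ for $i<n$.
In a \emph{faithful tower}, $W_1$ is faithful and the other members are unfaithful.
In a \emph{cycle tower}, all members are unfaithful, and the intersection of their annihilators is an invertible ideal.
Every tower is of one of these two kinds.
We also use that an invertible ideal of a Noetherian ring has the Artin--Rees property on both sides \cite[Chapter~3]{CH80}.

The next proposition is well known (see \cite{Len73,Jat86}); we include the argument for comparison.

\begin{prop} \label{p-hnp}
  Let $R$ be a non-Artinian HNP ring.
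  \begin{enumerate}
    \item If $R$ is right bounded, then it is left bounded.
    \item If $R$ satisfies the right second layer condition, then it satisfies the left strong second layer condition.
  \end{enumerate}
\end{prop}

\begin{proof}
  (1) All simple modules are unfaithful, so all towers are cycle towers.
  If $a$ is a non-zero-divisor, then $R/aR$ is annihilated by a product $J$ of invertible ideals.
  From $J \subset aR$ we get $a^{-1} \in J^{-1}$, and hence $J \subset Ra$.

  (2) The first two members of a non-trivial faithful tower would give a forbidden extension with $U$ torsionfree over $R/Q$.
  So every unfaithful simple module belongs to a cycle tower, and every nonzero prime ideal $Q$ contains an invertible ideal $J$.
  Let $M$ be a finitely generated left module with an essential submodule annihilated by $Q$.
  By the Artin--Rees property, $M$ is annihilated by a power of $J$.
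  Hence $M$ has no faithful quotient, and there is no forbidden extension of left modules.
\end{proof}

\begin{cor}
  The rings of Theorems~\textup{\ref{t-bounded}} and~\textup{\ref{t-layer}} have global dimension exactly $2$.
  For Noetherian rings of smaller global dimension, full boundedness and the second layer condition are left--right symmetric.
\end{cor}

\begin{proof}
  A hereditary Noetherian ring is a finite direct product of Artinian rings and HNP rings \cite[Theorem~5.4.6]{MR01}.
  Artinian rings have both properties on both sides, and the proper prime factor rings of an HNP ring are Artinian.
  The claims now follow from Proposition~\ref{p-hnp}.
\end{proof}

\end{document}
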